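\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}_T}
\newcommand{\cU}{\mathcal{U}_T}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Controlled forward-backward SDEs depending on the law of their paths. A short proof of the stochastic maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}.
Buckdahn, Li, Li and Xing proved Pontryagin's maximum principle for mean-field forward-backward stochastic differential equations whose coefficients depend on the joint law of the paths of the solution and the control. We give a short, self-contained proof under weaker assumptions. The state equation is written as a fixed point equation in a Hilbert space, and the Hamiltonian as one real-valued functional. A single contraction estimate then solves the state equation, gives its Lipschitz dependence on the control and, read in the dual norm, solves the adjoint equation. The necessary and the sufficient optimality conditions both follow from one identity for the increment of the cost. The state is never differentiated with respect to the control, and only second moments are used.

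\section{Introduction}

Backward stochastic differential equations (BSDEs) entered control theory as adjoint equations in the work of Bismut \cite{Bi}. After the nonlinear theory of Pardoux and Peng \cite{PP}, Peng \cite{P} obtained a stochastic maximum principle (SMP) for controlled forward-backward equations (FBSDEs) with a convex control domain. For coefficients depending on the law of the current state, the SMP was studied by Carmona and Delarue \cite{CD} and by Buckdahn, Li and Ma \cite{BLM}. Dependence on the past of the state is treated by Hu and Peng \cite{HP} and by Liu, Song and Wang \cite{LSW}. Hafsi, Mekkaoui and Pham \cite{HMP} consider finitely many past values together with their joint law.

Buckdahn, Li, Li and Xing \cite{BLLX} let the coefficients depend on the law of entire trajectories. Their state equation is
\begin{equation}\label{state}
\left\{\begin{aligned}
dX_t&=\sigma(t,X_t,P_{(X_{\cdot\wedge t},v)})\,dB_t, & X_0&=x_0,\\
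dY_t&=-f(t,X_t,Y_t,Z_t,P_{(X,Y_{\cdot\vee t},v)})\,dt+Z_t\,dB_t, & Y_T&=\Phi(X_T,P_{(X,v)}).
\end{aligned}\right.
\end{equation}
The control $v$ takes its values in a convex set $U$, and one minimizes
\begin{equation}\label{cost}
J(v)=E\Big[\int_0^T L(t,X_t,Y_t,Z_t,P_{(X,Y,v)})\,dt+\varphi(X_T,P_{(X,Y,v)})\Big].
\end{equation}
Their main result \cite[Theorem 5.2]{BLLX} says that an optimal control $u$ satisfies
\[
\cD_vH(t)\cdot(w-u_t)\ge0\quad\text{for all } w\in U,\quad dt\,dP\text{-a.e.}
\]
Here $\cD_vH$ is an explicit functional of the solution of an adjoint system, which consists of a mean-field SDE with delay and a mean-field BSDE with anticipation.

The proof in \cite{BLLX} solves \eqref{state} by Malliavin calculus and Schauder's theorem. It then solves a variational FBSDE, derives $L^p$-estimates for the difference quotients of the state, proves their convergence, solves the adjoint system and dualizes. The later papers \cite{LSW,HMP} also work with variational equations.

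We prove the same theorem by a different route. As the unknown we take the triple $\alpha$ formed by the diffusion coefficient, the driver and the terminal value, so that \eqref{state} reads $\alpha=\Gamma(\alpha,v)$ in a Hilbert space. Writing the cost as $\ell(\alpha,v)$, we put $\cH^\lambda=\ell+(\lambda,\Gamma)$. For every $\lambda$, the solution $\alpha^v$ satisfies
\[
J(v)=\cH^\lambda(\alpha^v,v)-(\lambda,\alpha^v).
\]
If $\lambda=\nabla_\alpha\cH^\lambda(\alpha^u,u)$, the variation of $\alpha^v$ cancels on the right-hand side to first order, and so $\nabla J(u)=\nabla_v\cH^\lambda(\alpha^u,u)$. The map $\Gamma$ is a contraction in $\alpha$ for a suitable norm, which makes the equation for $\lambda$ a contraction for the dual norm. Fubini's theorem and It\^o's product rule show that this equation is the adjoint system of \cite{BLLX}. Thus there is no variational equation, and delay and anticipation need no estimates of their own.

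The ingredients have precedents. Describing It\^o processes by their integrands, and adjoint processes as multipliers, goes back to \cite{Bi}. The closest work in this direction is that of Backhoff and Silva \cite{BS}, who identify adjoint states with Lagrange multipliers for classical controlled SDEs. Christianson \cite{C} obtains the adjoint of a contractive fixed point equation from a second contraction, in the context of automatic differentiation. Ito, Kunisch and Peichl \cite{IKP} differentiate a cost in shape optimization knowing only Lipschitz continuity of the state. Exponentially weighted norms are standard for BSDEs \cite{EPQ}. Our contribution is to combine these ideas for \eqref{state}. Since superposition operators on $L^2$ are in general not Fr\'echet differentiable, it matters that we differentiate only the scalar $\cH^\lambda$, and not $\Gamma$.

Section 2 fixes the notation, and Section 3 contains the contraction estimate. Section 4 treats derivatives with respect to the law. The maximum principle is Theorem \ref{SMP} in Section 5, and Section 6 recovers the sufficient condition \cite[Theorem 6.1]{BLLX}. The existence theorem for uncontrolled, fully coupled equations \cite[Theorem 3.1]{BLLX} is neither used nor reproved.

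\section{Preliminaries}

Fix $T>0$ and $x_0\in\R$. Let $B$ be a Brownian motion on a complete probability space $(\Omega,\mathcal F,P)$. The filtration $(\mathcal F_t)$ is generated by $B$, the null sets and a possibly trivial $\sigma$-field independent of $B$. As in \cite{BLLX}, the processes $B,X,Y,Z$ are real-valued. We put $\cC=C([0,T];\R)$, with the supremum norm, and $\cU=L^2([0,T];\R^m)$. We use the following spaces:
\begin{itemize}
\item $S^2$, the continuous adapted processes with $E[\sup_t|Y_t|^2]<\infty$;
\item $M^2$ and $\cV$, the progressively measurable elements of $L^2(dt\,dP)$ with values in $\R$ and $\R^m$, respectively;
\item $\mathcal P_2(\cK)$, the probability measures with finite second moment on a separable Banach space $\cK$, with the $2$-Wasserstein distance $W_2$.
\end{itemize}
The $L^2$-norm of a random variable or a process is written $\|\cdot\|$, and $L^2$-inner products are written $(\cdot,\cdot)$. The law of $\xi$ is $P_\xi$, so that $W_2(P_\xi,P_{\xi'})\le\|\xi-\xi'\|$. A tilde marks the copy of a random variable on a second copy $(\wt\Omega,\wt{\mathcal F},\wt P)$ of the probability space, and $\wt E$ integrates over $\wt\Omega$ only.

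Let $U\subset\R^m$ be nonempty and convex. The set $\Uad$ of admissible controls consists of the $U$-valued $v\in\cV$ for which $|v|_{\cU}$ has moments of all orders. A control is optimal if it minimizes $J$ over $\Uad$.

We treat the five coefficients together. Each $h\in\{\sigma,f,L,\Phi,\varphi\}$ is a real function on $[0,T]\times\R^n\times\mathcal P_2(\cK)$, where $n\in\{1,3\}$ and $\cK$ is $\cC\times\cU$ or $\cC^2\times\cU$. For $\Phi$ and $\varphi$ the time variable is a dummy. In \eqref{state}--\eqref{cost}, $h$ appears as $h(t,\theta_t,P_{\xi_t})$, with the following arguments and time measure $\tau$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
h&\sigma&f&L&\Phi&\varphi\\ \hline
\theta_t&X_t&(X_t,Y_t,Z_t)&(X_t,Y_t,Z_t)&X_T&X_T\\
\xi_t&(X_{\cdot\wedge t},v)&(X,Y_{\cdot\vee t},v)&(X,Y,v)&(X,v)&(X,Y,v)\\
\tau&dt&dt&dt&\delta_T&\delta_T
\end{array}
\end{equation}
Our first assumption is the following.
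\begin{itemize}
\item[\bf(A1)] Each $h$ is Borel measurable and Lipschitz in $(\theta,\mu)\in\R^n\times\mathcal P_2(\cK)$, uniformly in $t$, and $h(\cdot,0,\delta_0)$ is bounded.
\end{itemize}

\section{The controlled mean-field FBSDE: Existence and uniqueness}

Consider the Hilbert space $\cE=M^2\times M^2\times L^2(\mathcal F_T)$. By the martingale representation theorem, each $\alpha=(a,g,\eta)\in\cE$ generates a unique triple $(X,Y,Z)\in S^2\times S^2\times M^2$ with
\begin{equation}\label{gen}
X_t=x_0+\int_0^ta_s\,dB_s,\qquad Y_t=\eta+\int_t^Tg_s\,ds-\int_t^TZ_s\,dB_s.
\end{equation}
This triple is an affine function of $\alpha$. We write $\Delta$ for increments, and put $\|g\|_\beta^2=E\int_0^Te^{\beta t}|g_t|^2dt$ for $\beta\in\R$. For $s\ge t$ we have $|\Delta Y_s|\le E[\,|\Delta\eta|+\int_t^T|\Delta g_r|dr\mid\mathcal F_s]$. Hence Doob's inequality gives
\begin{equation}\label{doob}
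E\sup_{s\le t}|\Delta X_s|^2\le4E\int_0^t|\Delta a_s|^2ds,\qquad
E\sup_{s\ge t}|\Delta Y_s|^2\le8\|\Delta\eta\|^2+8T\,E\int_t^T|\Delta g_s|^2ds.
\end{equation}
For $\beta>0$, It\^o's formula for $e^{\beta t}|\Delta Y_t|^2$ and the inequality $2\Delta Y\Delta g\le\beta|\Delta Y|^2+\beta^{-1}|\Delta g|^2$ give
\begin{equation}\label{Z}
\|\Delta Z\|_\beta^2\le e^{\beta T}\|\Delta\eta\|^2+\beta^{-1}\|\Delta g\|_\beta^2.
\end{equation}
Here and below the stochastic integrals have mean zero, since each integrand is the product of a process in $S^2$ and a process in $M^2$.

For $(\alpha,v)\in\cE\times\cV$, we evaluate the coefficients as in \eqref{table} along $v$ and the triple \eqref{gen}, and define
\[
\Gamma(\alpha,v)=(\sigma,f,\Phi),\qquad \ell(\alpha,v)=E\Big[\int_0^TL\,dt+\varphi\Big].
\]
By (A1) and the continuity of $t\mapsto P_{\xi_t}$, we have $\Gamma(\alpha,v)\in\cE$, and $\ell$ is finite.

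\begin{lemma}\label{contr}
Under {\rm(A1)} there are an equivalent norm $N$ on $\cE$ and a constant $K$ such that
\[
N\big(\Gamma(\alpha',v')-\Gamma(\alpha,v)\big)\le\tfrac12N(\alpha'-\alpha)+K\|v'-v\|,\qquad \alpha,\alpha'\in\cE,\quad v,v'\in\cV.
\]
\end{lemma}

\begin{proof}
By (A1), $\Gamma$ is Lipschitz in $v$, uniformly in $\alpha$, so we may take $v'=v$. By (A1) and \eqref{doob}, there is $C>0$ such that
\begin{gather*}
E|\Delta\sigma_t|^2\le C\,E\int_0^t|\Delta a_s|^2ds,\qquad \|\Delta\Phi\|^2\le C\|\Delta a\|^2,\\
E|\Delta f_t|^2\le C\Big(\|\Delta a\|^2+\|\Delta\eta\|^2+E\int_t^T|\Delta g_s|^2ds+E|\Delta Z_t|^2\Big).
\end{gather*}
Take $\beta=32C$. Integrate the first inequality against $e^{-\beta t}dt$ and the last against $e^{\beta t}dt$. Using $\int_s^Te^{-\beta t}dt\le e^{-\beta s}/\beta$, $\int_0^se^{\beta t}dt\le e^{\beta s}/\beta$ and \eqref{Z}, we find a constant $M\ge1$ with
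\begin{gather*}
\|\Delta\sigma\|_{-\beta}\le\tfrac14\|\Delta a\|_{-\beta},\qquad
\|\Delta\Phi\|\le M\|\Delta a\|_{-\beta},\\
\|\Delta f\|_\beta\le\tfrac14\|\Delta g\|_\beta+M\big(\|\Delta a\|_{-\beta}+\|\Delta\eta\|\big).
\end{gather*}
Put $\varepsilon=1/(8M)$ and $N(\alpha)=\|a\|_{-\beta}+\varepsilon\|\eta\|+\varepsilon^2\|g\|_\beta$. Then
\[
N(\Delta\Gamma)\le\big(\tfrac14+\tfrac18+\tfrac\varepsilon8\big)\|\Delta a\|_{-\beta}+\tfrac\varepsilon8\|\Delta\eta\|+\tfrac{\varepsilon^2}4\|\Delta g\|_\beta\le\tfrac12N(\Delta\alpha).\qedhere
\]
\end{proof}

The solutions of \eqref{state} in $S^2\times S^2\times M^2$ are exactly the triples generated by the fixed points of $\Gamma(\cdot,v)$. Banach's fixed point theorem and Lemma \ref{contr} therefore give the following.

\begin{theorem}
Under {\rm(A1)}, equation \eqref{state} has a unique solution in $S^2\times S^2\times M^2$ for every $v\in\cV$. It is generated by the unique $\alpha^v\in\cE$ with $\alpha^v=\Gamma(\alpha^v,v)$. Moreover, $J(v)=\ell(\alpha^v,v)$ and
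\begin{equation}\label{lip}
N(\alpha^v-\alpha^u)\le2K\|v-u\|,\qquad u,v\in\cV.
\end{equation}
\end{theorem}

\section{Derivatives with respect to the law of the paths}

We use the same derivative as \cite[Section 4]{BLLX}. The duality between $\cK'$ and $\cK$ is written $\langle\cdot,\cdot\rangle$.

\begin{definition}
A function $h:\mathcal P_2(\cK)\to\R$ is differentiable if there is a continuous function $\frac{\delta h}{\delta\mu}$ on $\mathcal P_2(\cK)\times\cK$, of at most quadratic growth and Fr\'echet differentiable in $\kappa\in\cK$, such that for all $\mu,\mu'$
\[
h(\mu')-h(\mu)=\int_0^1\!\!\int_\cK\frac{\delta h}{\delta\mu}\big((1-r)\mu+r\mu',\kappa\big)\,(\mu'-\mu)(d\kappa)\,dr.
\]
We then put $\partial_\mu h(\mu;\kappa)=\partial_\kappa\frac{\delta h}{\delta\mu}(\mu,\kappa)\in\cK'$.
\end{definition}

\begin{itemize}
\item[\bf(A2)] For each coefficient $h$, the derivatives $\partial_\theta h(t,\theta,\mu)$ and $\partial_\mu h(t,\theta,\mu;\kappa)$ exist, are bounded, and are continuous in $(\theta,\mu,\kappa)$ for each $t$.
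\end{itemize}
The functions $\partial_\theta h$ and $\langle\partial_\mu h,\kappa'\rangle$, $\kappa'\in\cK$, are iterated limits of difference quotients of $h$, and hence Borel. As $\cK$ is separable, the dual norms occurring below are measurable too.

Let $\xi,\Delta\xi$ be square integrable and $\cK$-valued, and put $\mu^r=(1-r)P_\xi+rP_{\xi+\Delta\xi}$. Then $W_2(\mu^r,\mu^0)\le\|\Delta\xi\|$. The definition and the fundamental theorem of calculus give
\begin{equation}\label{mv}
\begin{aligned}
&h(t,\theta+\Delta\theta,\mu^1)-h(t,\theta,\mu^0)\\
&\quad=\int_0^1\!\!\int_0^1\Big\{\partial_\theta h(t,\theta+s\Delta\theta,\mu^1)\cdot\Delta\theta
+\wt E\big\langle\partial_\mu h(t,\theta,\mu^r;\wt\xi+s\Delta\wt\xi),\Delta\wt\xi\big\rangle\Big\}\,dr\,ds.
\end{aligned}
\end{equation}
In particular, (A2) implies the Lipschitz condition in (A1).

\begin{lemma}\label{diff}
Assume {\rm(A1)} and {\rm(A2)}. Let $(h,\theta,\xi,\tau)$ be a column of \eqref{table}, and let $c\in L^2(\tau\otimes P)$. Then $F(\alpha,v)=E\int c_t\,h(t,\theta_t,P_{\xi_t})\,\tau(dt)$ is Fr\'echet differentiable on $\cE\times\cV$. Its derivative in the direction $(\Delta\alpha,\Delta v)$ is
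\begin{equation}\label{dF}
E\int c_t\Big\{\partial_\theta h(t,\theta_t,P_{\xi_t})\cdot\Delta\theta_t
+\wt E\big\langle\partial_\mu h(t,\theta_t,P_{\xi_t};\wt\xi_t),\Delta\wt\xi_t\big\rangle\Big\}\,\tau(dt).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\|\Delta\alpha\|+\|\Delta v\|$. The increments $\Delta\theta_t,\Delta\xi_t$ are linear in $(\Delta\alpha,\Delta v)$, and \eqref{doob}--\eqref{Z} give
\begin{equation}\label{bdd}
\int\big(\|\Delta\theta_t\|^2+\|\Delta\xi_t\|^2\big)\,\tau(dt)\le C\rho^2.
\end{equation}
So \eqref{dF} is a bounded linear functional. By \eqref{mv}, \eqref{bdd} and the Cauchy--Schwarz inequality, it differs from $\Delta F$ by at most $C'\rho\,\|cR\|_{L^2(Q)}$. Here $Q=dr\,ds\,\tau(dt)\,dP\,d\wt P$ is a finite measure and
\begin{align*}
R={}&\big|\partial_\theta h(t,\theta_t+s\Delta\theta_t,\mu^1_t)-\partial_\theta h(t,\theta_t,\mu^0_t)\big|\\
&+\big|\partial_\mu h(t,\theta_t,\mu^r_t;\wt\xi_t+s\Delta\wt\xi_t)-\partial_\mu h(t,\theta_t,\mu^0_t;\wt\xi_t)\big|_{\cK'}.
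\end{align*}
As $\rho\to0$, the quantities $|\Delta\theta_t|$, $|\Delta\wt\xi_t|_\cK$ and $\|\Delta\xi_t\|$ tend to $0$ in $Q$-measure by \eqref{bdd}. By the continuity in (A2), so does $R$. Since $R$ is bounded, dominated convergence yields $\|cR\|_{L^2(Q)}\to0$.
\end{proof}

\section{The maximum principle}

Fix $u\in\cV$. For a multiplier $\lambda\in\cE$, which we write as $\lambda=(k,-p,-\pi)$, define
\begin{equation}\label{ham}
\cH^\lambda(\alpha,v)=\ell(\alpha,v)+\big(\lambda,\Gamma(\alpha,v)\big)
=E\Big[\int_0^T(k_t\sigma-p_tf+L)\,dt-\pi\Phi+\varphi\Big].
\end{equation}
By Lemma \ref{diff}, $\cH^\lambda$ is Fr\'echet differentiable. We denote its partial gradients at $(\alpha^u,u)$ by $\nabla_\alpha\cH^\lambda\in\cE$ and $\nabla_v\cH^\lambda\in\cV$.

\begin{lemma}\label{mult}
Under {\rm(A1)} and {\rm(A2)} there is exactly one $\lambda\in\cE$ with $\lambda=\nabla_\alpha\cH^\lambda$. The functional $J:\cV\to\R$ is Fr\'echet differentiable at $u$, and $\nabla J(u)=\nabla_v\cH^\lambda$ for this $\lambda$.
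\end{lemma}

\begin{proof}
The dual norm $N^*(\lambda)=\sup\{(\lambda,\alpha):N(\alpha)\le1\}$ is an equivalent norm on $\cE$. By Lemma \ref{contr}, the function $\cH^{\lambda'}-\cH^\lambda=(\lambda'-\lambda,\Gamma)$ is $N$-Lipschitz in $\alpha$ with constant $\frac12N^*(\lambda'-\lambda)$. Hence
\[
N^*\big(\nabla_\alpha\cH^{\lambda'}-\nabla_\alpha\cH^\lambda\big)\le\tfrac12N^*(\lambda'-\lambda),
\]
and $\lambda\mapsto\nabla_\alpha\cH^\lambda$ has a unique fixed point $\lambda$.

Since $\Gamma(\alpha^v,v)=\alpha^v$, we have $J(v)=\cH^\lambda(\alpha^v,v)-(\lambda,\alpha^v)$ for all $v\in\cV$. Therefore
\begin{equation}\label{incr}
J(v)-J(u)=\cH^\lambda(\alpha^v,v)-\cH^\lambda(\alpha^u,u)-\big(\nabla_\alpha\cH^\lambda,\alpha^v-\alpha^u\big).
\end{equation}
The right-hand side equals $(\nabla_v\cH^\lambda,v-u)+o(\|\alpha^v-\alpha^u\|+\|v-u\|)$. By \eqref{lip}, the remainder is $o(\|v-u\|)$.
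\end{proof}

It remains to write out the two gradients. The derivative $\partial_\mu h\in\cK'$ has a component $(\partial_\mu h)_v\in\cU$ for the control. For the paths it has a component $(\partial_\mu h)_x$ and, if $h\in\{f,L,\varphi\}$, a component $(\partial_\mu h)_y$. These are signed measures on $[0,T]$.
\begin{itemize}
\item[\bf(A3)] The measures $(\partial_\mu h)_x$ and $(\partial_\mu h)_y$ have Lebesgue densities which are bounded and Borel in all variables.
\end{itemize}
We identify these measures with their densities. From now on $\theta_t,\xi_t$ are taken along the solution controlled by $u$, and $h_x,h_y,h_z$ denote the components of $\partial_\theta h(t,\theta_t,P_{\xi_t})$. On $\Omega\times\wt\Omega$ we define the jointly measurable kernels
\[
h^j(t,r)=(\partial_\mu h)_j(t,\wt\theta_t,P_{\xi_t};\xi_t)(r),\qquad j\in\{x,y,v\},
\]
and we write $\Phi^j(r)$ and $\varphi^j(r)$ without the dummy variable. Let $\mathbb E_t[\,\cdot\,]$ be a progressively measurable version of $E[\wt E[\,\cdot\,]\mid\mathcal F_t]$. For $\lambda=(k,-p,-\pi)\in\cE$ put
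\begin{equation}\label{DH}
\begin{aligned}
\cD_xH(t)={}&\sigma_xk_t-f_xp_t+L_x+\mathbb E_t\Big[\int_t^T\big(\sigma^x(r,t)\wt k_r+\sigma^x(t,r)\wt k_t\big)dr\Big]\\
&+\mathbb E_t\Big[\int_0^T\big(L^x(r,t)-f^x(r,t)\wt p_r\big)dr-\Phi^x(t)\wt\pi+\varphi^x(t)\Big],\\
\cD_yH(t)={}&-f_yp_t+L_y-\mathbb E_t\Big[\int_0^t\big(f^y(r,t)\wt p_r+f^y(t,r)\wt p_t\big)dr\Big]\\
&+\mathbb E_t\Big[\int_0^TL^y(r,t)\,dr+\varphi^y(t)\Big],\\
\cD_zH(t)={}&-f_zp_t+L_z,\\
\cD_vH(t)={}&\mathbb E_t\Big[\int_0^T\big(\sigma^v(r,t)\wt k_r-f^v(r,t)\wt p_r+L^v(r,t)\big)dr-\Phi^v(t)\wt\pi+\varphi^v(t)\Big].
\end{aligned}
\end{equation}
These processes are square integrable, because $h^x,h^y$ are bounded and $h^v(r,\cdot)$ is bounded in $\cU$. The \emph{adjoint FBSDE} for $(p,q,k)$ is
\begin{equation}\label{adj}
\left\{\begin{aligned}
dp_t&=-\cD_yH(t)\,dt-\cD_zH(t)\,dB_t, & p_0&=0,\\
dq_t&=-\cD_xH(t)\,dt+k_t\,dB_t, & q_T&=\varphi_x-\Phi_xp_T,
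\end{aligned}\right.
\end{equation}
where \eqref{DH} is taken with $\pi=p_T$.

\begin{lemma}\label{grad}
Assume {\rm(A1)--(A3)}. Given any $\lambda=(k,-p,-\pi)\in\cE$, form the processes \eqref{DH}, and define $(\wh p,\wh q,\wh k)\in S^2\times S^2\times M^2$ by integration and martingale representation:
\begin{align*}
\wh p_t&=-\int_0^t\cD_yH(s)\,ds-\int_0^t\cD_zH(s)\,dB_s,\\
\wh q_t&=\varphi_x-\Phi_x\pi+\int_t^T\cD_xH(s)\,ds-\int_t^T\wh k_s\,dB_s.
\end{align*}
Then $\nabla_\alpha\cH^\lambda=(\wh k,-\wh p,-\wh p_T)$ and $\nabla_v\cH^\lambda=\cD_vH$.
\end{lemma}

\begin{proof}
Apply \eqref{dF} to the five terms of \eqref{ham}, and exchange $\Omega$ and $\wt\Omega$ in the parts containing $\partial_\mu h$. For $\sigma$, for example, this part becomes
\[
E\wt E\int_0^T\!\!\int_0^T\wt k_t\big\{\sigma^x(t,r)\Delta X_{r\wedge t}+\sigma^v(t,r)\cdot\Delta v_r\big\}\,dr\,dt.
\]
For integrable $G$ and continuous $\psi$, cutting $[0,T]^2$ along its diagonal gives
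\begin{equation}\label{fub}
\begin{aligned}
\int_0^T\!\!\int_0^TG(t,r)\psi_{r\wedge t}\,dr\,dt&=\int_0^T\psi_t\int_t^T\big(G(r,t)+G(t,r)\big)\,dr\,dt,\\
\int_0^T\!\!\int_0^TG(t,r)\psi_{r\vee t}\,dr\,dt&=\int_0^T\psi_t\int_0^t\big(G(r,t)+G(t,r)\big)\,dr\,dt.
\end{aligned}
\end{equation}
Use the first identity with $G(t,r)=\sigma^x(t,r)\wt k_t$ and $\psi=\Delta X$, and the second with $G(t,r)=f^y(t,r)\wt p_t$ and $\psi=\Delta Y$. In all other double integrals, exchange the names of $r$ and $t$. The increments are adapted, so their coefficients at time $t$ may be conditioned on $\mathcal F_t$. The derivative of $\cH^\lambda$ in the direction $(\Delta\alpha,\Delta v)$ is thus
\begin{equation}\label{dH}
E\Big[\wh q_T\Delta X_T+\int_0^T\big(\cD_xH\,\Delta X+\cD_yH\,\Delta Y+\cD_zH\,\Delta Z+\cD_vH\cdot\Delta v\big)\,dt\Big].
\end{equation}
Since $\Delta X_0=\wh p_0=0$, It\^o's product rule for $\wh q\,\Delta X$ and $\wh p\,\Delta Y$, together with \eqref{gen}, gives
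\begin{align*}
E\Big[\wh q_T\Delta X_T+\int_0^T\cD_xH\,\Delta X\,dt\Big]&=(\wh k,\Delta a),\\
E\int_0^T\big(\cD_yH\,\Delta Y+\cD_zH\,\Delta Z\big)\,dt&=-(\wh p,\Delta g)-(\wh p_T,\Delta\eta).
\end{align*}
Inserting these into \eqref{dH} proves both formulas.
\end{proof}

We can now prove the maximum principle.

\begin{theorem}\label{SMP}
Assume {\rm(A1)--(A3)}. For every $u\in\cV$, the adjoint FBSDE \eqref{adj} has a unique solution $(p,q,k)\in S^2\times S^2\times M^2$, and $\nabla J(u)=\cD_vH$. If $u\in\Uad$ is optimal, then
\begin{equation}\label{smp}
\cD_vH(t)\cdot(w-u_t)\ge0\quad\text{for all } w\in U,\quad dt\,dP\text{-a.e.}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{grad}, the equation $\lambda=\nabla_\alpha\cH^\lambda$ says that $k=\wh k$, $p=\wh p$ and $\pi=\wh p_T$. So the multiplier of Lemma \ref{mult} yields a solution $(\wh p,\wh q,\wh k)$ of \eqref{adj}. Conversely, any solution $(p,q,k)$ equals the triple $(\wh p,\wh q,\wh k)$ built from $\lambda=(k,-p,-p_T)$, and this $\lambda$ is therefore that multiplier. This proves existence and uniqueness, and the two lemmas give $\nabla J(u)=\cD_vH$.

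Let $u$ be optimal, let $w\in U$, and put $A=\{(t,\omega):\cD_vH(t)\cdot(w-u_t)<0\}$. For $\rho\in(0,1]$, the control $u^\rho=u+\rho\mathbf 1_A(w-u)$ is admissible, because $U$ is convex. Hence
\[
0\le\lim_{\rho\downarrow0}\frac{J(u^\rho)-J(u)}{\rho}=E\int_0^T\mathbf 1_A\,\cD_vH(t)\cdot(w-u_t)\,dt,
\]
so $A$ is a null set. Letting $w$ run through a countable dense subset of $U$ gives \eqref{smp}.
\end{proof}

\begin{remark}
Theorem \ref{SMP} contains \cite[Theorem 5.2]{BLLX}. Hypothesis (H5) there implies (A1) and (A2), and (H6) implies (A3). We have not needed the boundedness of the coefficients or the Lipschitz continuity of any derivative.

The processes \eqref{DH} are those of \cite{BLLX}, with the starred terms written out and with the derivatives of $L$ taken at the law $P_{(X,Y,u)}$ occurring in \eqref{cost}. One misprint has been corrected. The second summand of $(\partial_\mu\sigma)_1^*(t)[k]$ is printed there with $\wt k_r$. By \eqref{fub}, the duality relation for which this term is used in \cite{BLLX} requires $\wt k_t$, in agreement with the factor $\wt p(t)$ printed in the corresponding term for $f$.
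\end{remark}

\begin{remark}
The proof gives two extensions.

(i) Assumption (A3) is not used in Lemma \ref{mult}, nor in the case $\Delta\alpha=0$ of \eqref{dH}. So \eqref{smp} holds under (A1) and (A2) alone, if $(k,p,\pi)$ in $\cD_vH$ is taken from Lemma \ref{mult}. This allows, for example, dependence on the law of the state at finitely many dates.

(ii) The coefficients $\sigma,f,L$ may depend directly on $v_t$, which the Malliavin argument of \cite{BLLX} excludes. One appends $v_t$ to $\theta_t$ in \eqref{table}. The proofs stay the same, and $\cD_vH(t)$ gains the term $k_t\partial_v\sigma-p_t\partial_vf+\partial_vL$.
\end{remark}

\section{Sufficiency under convexity}

Let $h$ be one of the coefficients, and let $c\in\R$. We call $ch(t,\cdot,\cdot)$ convex if it lies above its tangents, that is, if
\[
c\Big\{h(t,\theta',P_{\xi'})-h(t,\theta,P_\xi)-\partial_\theta h(t,\theta,P_\xi)\cdot(\theta'-\theta)
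-\wt E\big\langle\partial_\mu h(t,\theta,P_\xi;\wt\xi),\wt\xi'-\wt\xi\big\rangle\Big\}\ge0
\]
for all $\theta,\theta'$ and all square integrable $\xi,\xi'$. This is the form in which convexity is used in \cite[Theorem 6.1]{BLLX}.

\begin{theorem}
Assume {\rm(A1)--(A3)}. Let $u\in\Uad$ satisfy \eqref{smp}, where $(p,q,k)$ solves \eqref{adj}. Suppose that $k_t\sigma$, $-p_tf$, $L$, $-p_T\Phi$ and $\varphi$ are convex, $dt\,dP$-a.e. Then $u$ is optimal.
\end{theorem}

\begin{proof}
Let $\lambda=(k,-p,-p_T)$. Integrate the five convexity inequalities and add them. By \eqref{dF}, the result says that $\cH^\lambda$ lies above its tangent at $(\alpha^u,u)$. Hence \eqref{incr} and \eqref{smp} give, for every $v\in\Uad$,
\[
J(v)-J(u)\ge\big(\nabla_v\cH^\lambda,v-u\big)=E\int_0^T\cD_vH(t)\cdot(v_t-u_t)\,dt\ge0.\qedhere
\]
\end{proof}

\end{document}
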